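\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cLt}{{}^t\!\mathcal L}
\newcommand{\St}{{}^t\!S}
\newcommand{\Kt}{{}^t\!K}
\newcommand{\Gt}{{}^t\Gamma}
\newcommand{\U}{\mathcal U}
\newcommand{\rV}{\mathring V^{1,0}_2}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Green's matrices via a mean value formula]
{Green's matrices of strongly parabolic systems via a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35A08, 35K40; Secondary 35B45}
\keywords{Green's matrix, parabolic system, reproducing kernel, Gaussian estimate}

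\begin{abstract}
We give a short proof of the theorems of Cho, Dong, and Kim on Green's matrices of divergence form parabolic systems in arbitrary cylindrical domains. We replace the Dirac mass by a reproducing kernel for the adjoint system on a small cylinder. The resulting finite energy solution equals the Green's matrix outside that cylinder, so the construction needs no limit and no compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the strongly parabolic operator
\begin{equation}\tag{P}\label{P}
(\cL u)^i=u^i_t-\sum_{j=1}^N\sum_{\alpha,\beta=1}^n
D_\alpha\bigl(A^{\alpha\beta}_{ij}(t,x)D_\beta u^j\bigr),\qquad i=1,\dots,N,
\end{equation}
with bounded measurable coefficients in $\U=\bR\times\Omega$, where $\Omega\subset\bR^n$ is any domain and $n\ge1$. Its Green's matrix $\Gamma(X,Y)$ solves $\cL\Gamma(\cdot,Y)=\delta_YI$, and vanishes on $\bR\times\partial\Omega$ and at times earlier than the pole $Y$.

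Cho, Dong, and Kim \cite[Theorem 2.7]{CDK} proved that $\Gamma$ exists, is unique, represents solutions, and obeys a list of estimates, provided that $\cL$ and its transpose have an interior H\"older property called (PH). For $\Omega=\bR^n$ they also obtained a Gaussian bound \cite[Theorem 2.11]{CDK}. We reprove both results under the same hypotheses; see Theorems~\ref{thm1} and~\ref{thm2}. One exponent in the statement in \cite{CDK} has to be corrected, because the printed version is false; see Remark~\ref{rem:threshold}.

The proof is modelled on Newton's observation that the potential of a uniform ball equals that of a point mass outside the ball. This is a consequence of the mean value property. For \eqref{P}, local boundedness and the Riesz representation theorem supply a substitute: there is a matrix $K\in L^2(Q_r(Y))$ such that $v(Y)=\int K^Tv$ for all solutions $v$ of the adjoint system in the cylinder $Q_r(Y)$. We solve $\cL\Gamma^r=K$ in the energy class. A one-line duality computation shows that $\Gamma^r$ does not depend on $r$ outside $\overline Q_r(Y)$, and this defines $\Gamma$. The boundary condition, the symmetry relation, and the energy and pointwise bounds are then read off from $\Gamma^r$.

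We recall the earlier work. For scalar equations the subject goes back to Nash \cite{Nash} and Aronson \cite{Aronson}. Hofmann and Kim \cite{HK04} related Gaussian bounds for systems to local boundedness. The construction in \cite{CDK} adapts the elliptic one of Gr\"uter and Widman \cite{GW} and Hofmann and Kim \cite{HK07}, and it is followed in \cite{DK14,DK18,KX}. It uses a normalized indicator or bump function in place of our $K$, and so yields only an approximation to $\Gamma$. One then needs an $L^\infty$ estimate for the inhomogeneous system, an $L^1$ bound by duality, an $L^1$ form of local boundedness, and energy estimates uniform in the approximation. After that one extracts subsequences, identifies their limits, and proves symmetry by a double limit. None of these steps occurs below. A different approach, due to Auscher and Egert \cite{AE}, Auscher and Baadi \cite{AB}, and Baadi \cite{Baadi}, constructs the propagators on $L^2$ for much more general operators, and passes to kernels with Gaussian bounds when local boundedness is available. To reach Theorem~\ref{thm1} from propagators, one must still continue the kernel across the time level of the pole and estimate its energy outside $Q_r(Y)$. Here both come with the definition.

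The individual tools are not new. Representing point evaluations by the Riesz theorem is the basis of the theory of reproducing kernels \cite{Aronszajn} and of the construction of the heat kernel in \cite[Chapter 7]{Grigoryan}. Ros\'en \cite{Rosen} and Barton \cite{Barton} construct elliptic fundamental solutions by duality. We also use the exponential weights of Davies \cite{Davies}, the Poincar\'e inequality of Struwe \cite{Struwe}, and Campanato's telescoping of averages \cite{Campanato}, and we deduce weak type bounds from energy bounds as in \cite{HK07,CDK}. All these arguments are given in full. What we have not found in earlier work is the use of a local reproducing kernel as the source term, which makes the averaged Green's matrix exact.

Section~\ref{sec2} contains the definitions, three preliminary lemmas, and the main theorems. Theorem~\ref{thm1} is proved in Section~\ref{sec3} and Theorem~\ref{thm2} in Section~\ref{sec4}. The Appendix justifies Remark~\ref{rem:threshold} and is not used in those proofs.

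\section{Preliminaries and main results}\label{sec2}

\subsection{Basic notations}
Points of $\bR^{n+1}$ are written $X=(t,x)$ and $Y=(s,y)$. The open balls of the metric $|X-Y|_p=\max(\sqrt{|t-s|},|x-y|)$ are the cylinders
\[
Q_r(X)=(t-r^2,t+r^2)\times B_r(x).
\]
Their halves are $Q_r^-(X)=(t-r^2,t)\times B_r(x)$ and $Q_r^+(X)=(t,t+r^2)\times B_r(x)$. We write $D$ for the spatial gradient, $\fint$ for an average, and $u(t)$ for $u(t,\cdot)$. A norm $\norm{\cdot}$ without subscript is the $L^2$ norm in the space variable. Vectors and matrices carry the Euclidean norm, which dominates the operator norm, and $M^T$ is the transpose of $M$. Operators act on matrices column by column. Repeated indices are summed.

\subsection{Function spaces}
For an open set $E\subset\bR^{n+1}$, let
\[
\tri{u}_E^2=\norm{Du}_{L^2(E)}^2+\esssup_t\norm{(1_Eu)(t)}^2 .
\]
Let $Q=(a,b)\times O$, with $a,b$ finite and $O\subset\bR^n$ open. Then $V_2(Q)$ is the space of functions with $\tri u_Q<\infty$, and
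\[
\rV(Q)=C([a,b];L^2(O))\cap L^2(a,b;H^1_0(O)).
\]
If the time interval is unbounded, $u\in\rV(Q)$ means that this holds on all bounded subintervals and that $\tri u_Q<\infty$. We use the same symbols for vector and matrix valued functions. The parabolic Sobolev inequality \cite[\S II.3]{LSU} states that
\begin{equation}\label{sobolev}
\norm u_{L^{2+4/n}(Q)}\le C(n)\tri u_Q\qquad\forall u\in\rV(Q).
\end{equation}

\subsection{Strongly parabolic systems}
The coefficients in \eqref{P} are real measurable functions on $\bR^{n+1}$, and there are $\lambda,\Lambda>0$ with
\begin{equation}\label{ellip}
A^{\alpha\beta}_{ij}\xi^j_\beta\xi^i_\alpha\ge\lambda|\xi|^2\quad\forall\xi\in\bR^{N\times n},
\qquad \sum_{i,j,\alpha,\beta}|A^{\alpha\beta}_{ij}|^2\le\Lambda^2 .
\end{equation}
We abbreviate $A^{\alpha\beta}_{ij}D_\beta u^jD_\alpha v^i$ to $ADu\cdot Dv$. The transpose of $\cL$ is
\[
(\cLt v)^i=-v^i_t-D_\alpha(A^{\beta\alpha}_{ji}D_\beta v^j),
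\]
and a left superscript $t$ marks the objects attached to it. The reflection $t\mapsto-t$ turns $\cLt$ into an operator of the form \eqref{P}. Thus each definition and lemma for $\cL$ has a counterpart for $\cLt$.

\subsection{Weak solutions}
A weak solution of $\cL u=f$ in $Q=(a,b)\times O$ is a function $u\in V_2(Q)$ such that
\[
\int_Q(-u\cdot\phi_t+ADu\cdot D\phi)=\int_Qf\cdot\phi\qquad\forall\phi\in C_c^\infty(Q).
\]
Put $W=L^2(a,b;H^1_0(O))\cap H^1(a,b;H^{-1}(O))$. We quote two classical results of J.-L.~Lions; see \cite[\S\S III.1--III.2]{Showalter}.
\begin{itemize}
\item[(L1)] $W\subset C([a,b];L^2(O))$. For $u,v\in W$, the function $t\mapsto\int_Ou\cdot v$ is absolutely continuous, with derivative $\langle u_t,v\rangle+\langle v_t,u\rangle$.
\item[(L2)] For $f\in L^2(Q)$ and $g\in L^2(O)$, exactly one $u\in W$ satisfies $\cL u=f$ and $u(a)=g$.
\end{itemize}
If $f\in L^2(Q)$, a weak solution in $\rV(Q)$ belongs to $W$ by its equation. So (L2) says that the Cauchy problem is uniquely solvable in $\rV(Q)$.

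\subsection{Property (PH)}
Following \cite{CDK}, we say that $\cL$ has the property (PH), with constants $\mu_0\in(0,1]$, $C_0>0$, and $R_c\in(0,\infty]$, if
\begin{equation}\label{PH}
\int_{Q^-_\rho(X)}|Du|^2\le C_0\Bigl(\frac\rho r\Bigr)^{n+2\mu_0}\int_{Q^-_r(X)}|Du|^2
\end{equation}
whenever $0<\rho<r<R_c$ and $u$ is a weak solution of $\cL u=0$ in $Q_r^-(X)$. For $\cLt$, replace $Q^-$ by $Q^+$. For $X\in\U$ we set
\[
d_X=\dist(x,\partial\Omega),\qquad \bar d_X=\min(d_X,R_c),
\]
with $d_X=\infty$ if $\Omega=\bR^n$. Constants $C$ depend only on $n,N,\lambda,\Lambda,\mu_0,C_0$, and constants $C_p$ depend also on $p$.

\subsection{Some preliminary lemmas}

\begin{lemma}\label{lem:energy}
Let $u$ be a weak solution of $\cL u=f\in L^2(Q)$ in $Q=(a,b)\times O$, and let $w=u-c$ with $c\in\bR^N$. Let $\omega=\omega(x)\ge0$ be bounded and Lipschitz, and assume that $\omega w\in L^2(a,b;H^1_0(O))$. Then $\norm{\omega w}^2$ is absolutely continuous in $t$, and
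\begin{equation}\label{energy}
\frac{d}{dt}\norm{\omega w}^2+\lambda\norm{\omega Du}^2
\le\nu\norm{\,|D\omega|\,w}^2+2\norm{\omega f}\,\norm{\omega w},\qquad\nu:=4\Lambda^2/\lambda .
\end{equation}
If also $|D\omega|\le k\omega$ for a constant $k$, then
\begin{equation}\label{davies}
\norm{\omega w(t)}\le e^{\nu k^2(t-a)/2}\Bigl(\norm{\omega w(a)}+\int_a^t\norm{\omega f(\tau)}\,d\tau\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The derivative $(\omega w)_t$ is the functional $\phi\mapsto\int_O(f\cdot\omega\phi-ADu\cdot D(\omega\phi))$ on $H^1_0(O)$. Hence $\omega w\in W$, and (L1) and \eqref{ellip} give
\[
\frac d{dt}\norm{\omega w}^2\le2\norm{\omega f}\,\norm{\omega w}
-2\lambda\norm{\omega Du}^2+4\Lambda\norm{\omega Du}\,\norm{\,|D\omega|\,w}.
\]
Young's inequality yields \eqref{energy}, and Gronwall's inequality then yields \eqref{davies}.
\end{proof}

For $f\in L^2(\U)$ with compact support, let $Sf$ be the solution of $\cL u=f$ given by (L2) that vanishes at all times before the support of $f$. Let $\St f$ be the solution of $\cLt v=f$ that vanishes at all times after it.

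\begin{lemma}\label{lem:S}
Let $f,h\in L^2(\U)$ have compact support. Then $Sf,\St f\in\rV(\U)$, and
\begin{gather}
\tri{Sf}_\U+\tri{\St f}_\U\le C\int_\bR\norm{f(\tau)}\,d\tau,\label{Sbound}\\
\int_\U h\cdot Sf=\int_\U\St h\cdot f.\label{dual}
\end{gather}
For $g\in L^2(\Omega)$, the solution of $\cL u=0$, $u(s)=g$ belongs to $\rV((s,\infty)\times\Omega)$, and
\begin{equation}\label{dual2}
\int_s^\infty\!\!\int_\Omega h\cdot u=\int_\Omega(\St h)(s)\cdot g .
\end{equation}
\end{lemma}
\begin{proof}
Integrating \eqref{energy} with $\omega=1$ and $c=0$ gives \eqref{Sbound} and the finiteness of $\tri u$. If $\cL u=f$ and $v=\St h$, then (L1) gives $\frac d{dt}\int_\Omega u\cdot v=\int_\Omega(f\cdot v-h\cdot u)$. Integrating this in time gives \eqref{dual} and \eqref{dual2}.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $\cL$ has the property \textup{(PH)}. Then weak solutions of $\cL u=0$ are continuous. If $u$ is one in $Q_R(X_0)$ with $R<R_c$, then
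\begin{equation}\label{local}
|u(X_0)|\le CM,\qquad M:=\Bigl(\fint_{Q_R(X_0)}|u|^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Translate so that $X_0=0$. Use \eqref{energy} with $c=0$ and a cut-off $\omega\in C_c^\infty(B_R)$ such that $\omega=1$ on $B_{3R/4}$ and $|D\omega|\le C/R$. Integrating over $(a,R^2)$ and averaging over $a\in(-R^2,-9R^2/16)$, we obtain
\begin{equation}\label{cacc}
\int_{Q_{3R/4}}|Du|^2\le CR^nM^2 .
\end{equation}

Let $X\in Q_{R/2}$ and $r\le R/4$. Choose $\varphi\in C_c^\infty(B_r(x))$ with $\int\varphi=1$ and $|\varphi|+r|D\varphi|\le Cr^{-n}$, and put $m(\tau)=\int\varphi\,u(\tau)$. The Poincar\'e inequality and the equation give, respectively,
\[
\fint_{B_r(x)}|u(\tau)-m(\tau)|\le Cr\fint_{B_r(x)}|Du(\tau)|,
\qquad |m'(\tau)|\le\frac Cr\fint_{B_r(x)}|Du(\tau)|.
\]
Integrate in $\tau$. Since $Q^-_{R/4}(X)\subset Q_{3R/4}$, we can then apply \eqref{PH} and \eqref{cacc} to get
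\[
\fint_{Q_r^-(X)}|u-m(t)|\le Cr\Bigl(\fint_{Q_r^-(X)}|Du|^2\Bigr)^{1/2}\le C(r/R)^{\mu_0}M .
\]
The continuous functions $u_r(X)=\fint_{Q_r^-(X)}u$ therefore satisfy
\[
|u_r-u_{r/2}|\le C(r/R)^{\mu_0}M,\qquad |u_{R/4}|\le CM\qquad\text{in }Q_{R/2}.
\]
So $u_{2^{-j}R}$ converges uniformly in $Q_{R/2}$ to a continuous function bounded by $CM$. It also converges to $u$ in $L^2(Q_{R/2})$. Continuity near any other point follows by centering a small cylinder there.
\end{proof}

We always use the continuous representative. If $u$ is also continuous in $t$ with values in $L^2(\Omega)$, the two representatives agree a.e.\ on \emph{every} time slice. Indeed, their integrals against a test function of $x$ are both continuous in $t$.

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $\Omega\subset\bR^n$ be open and connected, let $\U=\bR\times\Omega$, and suppose that $\cL$ and $\cLt$ have the property \textup{(PH)}. There is exactly one continuous $N\times N$ matrix function $\Gamma(X,Y)=\Gamma(t,x,s,y)$ on $\{(X,Y)\in\U\times\U:X\ne Y\}$ with the following three properties: it vanishes for $t<s$; $\Gamma(X,\cdot)\in L^1_{loc}(\U)$ for every $X$; and for every $f\in C_c^\infty(\U)$,
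\begin{equation}\label{repf}
u(X)=\int_\U\Gamma(X,Y)f(Y)\,dY
\end{equation}
is a weak solution of $\cL u=f$ in $\rV(\U)$. This matrix has the further properties below.

\textup{(a)} For $Y\in\U$, $1\le k\le N$, and $\phi\in C_c^\infty(\U)$,
\begin{equation}\label{delta}
\int_\U\bigl(-\Gamma_{ik}(\cdot,Y)\phi^i_t+A^{\alpha\beta}_{ij}D_\beta\Gamma_{jk}(\cdot,Y)D_\alpha\phi^i\bigr)=\phi^k(Y).
\end{equation}
If $\eta\in C_c^\infty(\U)$ equals $1$ near $Y$, then $(1-\eta)\Gamma(\cdot,Y)\in\rV(\U)$.

\textup{(b)} For $g\in L^2(\Omega)$, the unique solution in $\rV((s,\infty)\times\Omega)$ of $\cL u=0$, $u(s)=g$ is
\begin{equation}\label{repg}
u(t,x)=\int_\Omega\Gamma(t,x,s,y)g(y)\,dy\qquad(t>s,\ x\in\Omega).
\end{equation}
If $g$ is continuous at $x_0\in\Omega$, then
\begin{equation}\label{initial}
\lim_{(t,x)\to(s,x_0),\ t>s}u(t,x)=g(x_0).
\end{equation}

\textup{(c)} For $Y\in\U$ and $0<r<\bar d_Y$, the function $G=\Gamma(\cdot,Y)$ satisfies
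\begin{gather}
\norm G_{L^{2+4/n}(\U\setminus\overline Q_r(Y))}+\tri G_{\U\setminus\overline Q_r(Y)}\le Cr^{-n/2},\label{E1}\\
\norm G_{L^p(Q_r(Y))}\le C_pr^{-n+(n+2)/p}\qquad\forall p\in[1,\tfrac{n+2}n),\label{E2}\\
\norm{DG}_{L^p(Q_r(Y))}\le C_pr^{-n-1+(n+2)/p}\qquad\forall p\in[1,\tfrac{n+2}{n+1}),\label{E3}\\
|\{Z\in\U:|G(Z)|>\tau\}|\le C\tau^{-\frac{n+2}n}\qquad\forall\tau>\bar d_Y^{\,-n},\label{E4}\\
|\{Z\in\U:|DG(Z)|>\tau\}|\le C\tau^{-\frac{n+2}{n+1}}\qquad\forall\tau>\bar d_Y^{\,-n-1}.\label{E5}
\end{gather}
The same five estimates hold for $G=\Gamma(Y,\cdot)$. Finally,
\begin{equation}\label{E6}
|\Gamma(X,Y)|\le C|X-Y|_p^{-n}\qquad\text{if }0<|X-Y|_p<\tfrac12\max(\bar d_X,\bar d_Y).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:threshold}
In \cite{CDK}, both \eqref{E4} and \eqref{E5} are printed with the range $\tau>(\bar d_Y/2)^{-n}$. For \eqref{E5} this is a misprint: the proof there takes $r=\tau^{-1/(n+1)}$ and gives the range $\tau>(\bar d_Y/2)^{-n-1}$, which ours contains. The Appendix shows that \eqref{E5} holds on the printed range if $C$ may depend on $\bar d_Y$, and that it is false there otherwise.
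\end{remark}

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem~\ref{thm1}, there is $\kappa=\kappa(\lambda,\Lambda)>0$ such that, for $x,y\in\Omega$ and $T=t-s>0$,
\begin{gather}
|\Gamma(t,x,s,y)|\le C\min(\sqrt T,\bar d_X)^{-n/2}\min(\sqrt T,\bar d_Y)^{-n/2}e^{-\kappa|x-y|^2/T},\label{gauss}\\
\Gamma(t,x,s,y)=\int_\Omega\Gamma(t,x,\sigma,z)\Gamma(\sigma,z,s,y)\,dz\qquad\forall\sigma\in(s,t).\label{semigroup}
\end{gather}
If $\Omega=\bR^n$, then
\begin{gather}
|\Gamma(t,x,s,y)|\le CT^{-n/2}\exp\bigl\{-\kappa|x-y|^2/T+\tfrac n2\,T/R_c^2\bigr\},\label{gauss2}\\
\int_{\bR^n}\Gamma(t,x,s,y)\,dy=I,\label{mass}
\end{gather}
where $T/R_c^2=0$ when $R_c=\infty$.
\end{theorem}

Bounds of the shape \eqref{gauss} that are uniform up to $\partial\Omega$ were obtained in \cite{CDK2,DK14} under an additional hypothesis at the boundary.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{Averaged Green's matrix}
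We begin with the mean value formula.

\begin{lemma}\label{lem:mean}
For $X\in\U$ and $0<r<\bar d_X$, there is an $N\times N$ matrix function $K_{X,r}$, vanishing outside $Q_r(X)$, such that $\norm{K_{X,r}}_{L^2(\U)}\le Cr^{-(n+2)/2}$ and
\begin{equation}\label{mean}
u(X)=\int_\U K_{X,r}^T\,u
\end{equation}
for every weak solution of $\cL u=0$ in $Q_r(X)$. There is a matrix $\Kt_{X,r}$ with the same properties for $\cLt$.
\end{lemma}
\begin{proof}
The weak solutions form a linear subspace of $L^2(Q_r(X))$. By Lemma~\ref{lem:local}, the functional $u\mapsto u^k(X)$ has norm at most $Cr^{-(n+2)/2}$ on this subspace. Let the $k$-th column of $K_{X,r}$ be its Riesz representative in the closure of the subspace.
\end{proof}

Let $K$ be $K_{X,r}$ or $\Kt_{X,r}$. Constants are solutions, so $\int K^T=I$. The Cauchy--Schwarz inequality therefore gives, for all $u\in L^2(Q_r(X))$ and $c\in\bR^N$,
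\begin{equation}\label{Kfacts}
\int_\bR\norm{K(\tau)}\,d\tau\le Cr^{-n/2},\qquad
\Bigl|\int_\U K^Tu-c\Bigr|\le C\Bigl(\fint_{Q_r(X)}|u-c|^2\Bigr)^{1/2}.
\end{equation}
For $r<\bar d_Y$ and $\rho<\bar d_X$, define the averaged Green's matrices
\[
\Gamma^r(\cdot,Y)=S(\Kt_{Y,r}),\qquad \Gt^\rho(\cdot,X)=\St(K_{X,\rho}).
\]
They belong to $\rV(\U)$, and by \eqref{Sbound} and \eqref{Kfacts},
\begin{equation}\label{avgbound}
\tri{\Gamma^r(\cdot,Y)}_\U\le Cr^{-n/2},\qquad\tri{\Gt^\rho(\cdot,X)}_\U\le C\rho^{-n/2}.
\end{equation}
They solve the homogeneous systems outside $\overline Q_r(Y)$ and $\overline Q_\rho(X)$, respectively, and so they are continuous there.

\subsection{Construction of the Green's matrix}
Let $X\ne Y$. Call a pair of radii $(\rho,r)$ \emph{admissible} if $\rho<\bar d_X$, $r<\bar d_Y$, and $Q_\rho(X)\cap Q_r(Y)=\emptyset$. For such a pair, apply the mean value formula at $X$, then \eqref{dual}, then the mean value formula at $Y$:
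\begin{equation}\label{key}
\Gamma^r(X,Y)=\int_\U K_{X,\rho}^T\,S(\Kt_{Y,r})
=\int_\U(\St K_{X,\rho})^T\,\Kt_{Y,r}=\Gt^\rho(Y,X)^T .
\end{equation}
The left side does not involve $\rho$, and the right side does not involve $r$. Decreasing either radius thus leaves the value unchanged, so all admissible pairs give the same value. We define $\Gamma(X,Y)$ to be this value. Then
\begin{equation}\label{exact}
\begin{aligned}
\Gamma(\cdot,Y)&=\Gamma^r(\cdot,Y)&&\text{in }\U\setminus\overline Q_r(Y),&&0<r<\bar d_Y,\\
\Gamma(X,\cdot)^T&=\Gt^\rho(\cdot,X)&&\text{in }\U\setminus\overline Q_\rho(X),&&0<\rho<\bar d_X.
\end{aligned}
\end{equation}

Several assertions follow at once. If $t<s$, taking $r^2<s-t$ shows that $\Gamma(X,Y)=0$. If $\eta\in C_c^\infty(\U)$ equals $1$ near $Y$, then for small $r$,
\[
(1-\eta)\Gamma(\cdot,Y)=(1-\eta)\Gamma^r(\cdot,Y)\in\rV(\U).
\]
Estimate \eqref{E1}, in either variable, follows from \eqref{exact}, \eqref{avgbound}, and \eqref{sobolev}. Estimating the first integral in \eqref{key} by \eqref{Kfacts} and \eqref{avgbound} gives
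\begin{equation}\label{point}
|\Gamma(X,Y)|\le C(\rho r)^{-n/2}\qquad\text{for all admissible }(\rho,r).
\end{equation}
In the situation of \eqref{E6}, both $\bar d_X$ and $\bar d_Y$ exceed $|X-Y|_p$, since each is at least the other minus $|x-y|$. Hence $\rho=r=\frac12|X-Y|_p$ is admissible, and \eqref{E6} follows.

\subsection{Continuity of the Green's matrix}
By \eqref{exact}, $\Gamma$ is continuous in each variable separately. Let $(X_j,Y_j)\to(X,Y)$ with $X\neq Y$, and fix $\rho>0$ with $5\rho<\min(|X-Y|_p,\bar d_X,\bar d_Y)$. For large $j$, the functions $w_j=\Gamma(\cdot,Y_j)-\Gamma(\cdot,Y)$ solve $\cL w_j=0$ in $Q_{2\rho}(X)$. They are bounded there by $C\rho^{-n}$, by \eqref{point}, and they tend to zero pointwise. So they tend to zero in $L^2(Q_{2\rho}(X))$, and Lemma~\ref{lem:local} in $Q_\rho(X_j)$ gives $w_j(X_j)\to0$. Therefore
\[
\Gamma(X_j,Y_j)=w_j(X_j)+\Gamma(X_j,Y)\to\Gamma(X,Y).
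\]

\subsection{Estimates near the pole}
Let $G$ be $\Gamma(\cdot,Y)$ or $\Gamma(Y,\cdot)^T$, and let $G^r$ be $\Gamma^r(\cdot,Y)$ or $\Gt^r(\cdot,Y)$ accordingly. Let $r<\bar d_Y$ and $E=Q_r(Y)\setminus\overline Q_{r/2}(Y)$. For $p$ as in \eqref{E2} and \eqref{E3}, respectively, H\"older's inequality and \eqref{E1} give
\[
\norm G_{L^p(E)}\le Cr^{-n+(n+2)/p},\qquad\norm{DG}_{L^p(E)}\le Cr^{-n-1+(n+2)/p}.
\]
The powers of $r$ are positive. Summing over the radii $2^{-j}r$ proves \eqref{E2} and \eqref{E3}, where $DG$ is for now the gradient in $\U\setminus\{Y\}$. In particular, $G\in L^1_{loc}(\U)$.

Next, $|Q_r|=Cr^{n+2}$, so \eqref{E1} and Chebyshev's inequality give, for all $\tau>0$,
\begin{equation}\label{cheb}
\begin{aligned}
|\{|G|>\tau\}|&\le Cr^{n+2}+C\tau^{-2-4/n}r^{-n-2},\\
|\{|DG|>\tau\}|&\le Cr^{n+2}+C\tau^{-2}r^{-n}.
\end{aligned}
\end{equation}
The choices $r=\tau^{-1/n}$ and $r=\tau^{-1/(n+1)}$ prove \eqref{E4} and \eqref{E5}.

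Finally, $G-G^r$ vanishes outside $\overline Q_r(Y)$. Inside, we estimate $G$ by \eqref{E2} and \eqref{E3} with $p=1$, and $G^r$ by \eqref{avgbound} and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{rate}
\norm{G-G^r}_{L^1(\U)}\le Cr^2,\qquad\norm{DG-DG^r}_{L^1(\U)}\le Cr.
\end{equation}
Letting $r\to0$ shows that $DG$ is the distributional gradient of $G$ in all of $\U$.

\subsection{Representation formulas}
Test the equation $\cL\Gamma^r(\cdot,Y)=\Kt_{Y,r}$ with $\phi\in C_c^\infty(\U)$ and let $r\to0$. The left side converges by \eqref{rate}, and the right side tends to $\phi(Y)$ by \eqref{Kfacts}. This proves \eqref{delta}.

For $f\in C_c^\infty(\U)$, identity \eqref{dual} gives
\begin{equation}\label{prerep}
\int_\U K_{X,\rho}^T\,Sf=\int_\U\Gt^\rho(\cdot,X)^Tf .
\end{equation}
As $\rho\to0$, the right side tends to the integral $u(X)$ in \eqref{repf}, by \eqref{rate}. The left side tends to $Sf(X)$ for a.e.\ $X$, by \eqref{Kfacts} and Lebesgue's differentiation theorem for parabolic cylinders. Thus $u=Sf$ a.e., as required. Moreover, $u$ is continuous. Indeed, for small $r$ and $X'\in Q_{r/2}(X)$, the cylinder $Q_r(X)$ contributes at most $Cr^2\sup|f|$ to $u(X')$ by \eqref{E2}, and the rest of the integral is continuous in $X'$.

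Now let $u$ solve $\cL u=0$, $u(s)=g$, and let $t>s$. Take $\rho<\min(\sqrt{t-s},\bar d_X)$. Then \eqref{mean}, \eqref{dual2}, and \eqref{exact} give
\[
u(X)=\int K_{X,\rho}^T\,u=\int_\Omega\Gt^\rho((s,y),X)^Tg(y)\,dy=\int_\Omega\Gamma(t,x,s,y)g(y)\,dy,
\]
which is \eqref{repg}.

\subsection{Uniqueness of the Green's matrix}
Let $\tilde\Gamma$ be another continuous matrix with the three defining properties. Fix $X$ and $f\in C_c^\infty(\U\setminus\{X\})$. The functions given by \eqref{repf} for $\Gamma$ and $\tilde\Gamma$ solve the same system in $\rV(\U)$ and vanish at early times, so they agree a.e.\ by (L2). Both are continuous off the support of $f$, so they agree at $X$. Since $f$ is arbitrary, $\tilde\Gamma(X,\cdot)=\Gamma(X,\cdot)$ in $\U\setminus\{X\}$.

\subsection{Proof of the identity \eqref{initial}}
Put $c=g(x_0)$ and $w=u-c$. Given $\varepsilon>0$, choose $\delta<R_c$ such that $B_{2\delta}(x_0)\subset\Omega$ and $|g-c|\le\varepsilon$ in that ball. Let $|x-x_0|<\delta$ and $0<\rho:=\sqrt{t-s}\le\delta/2$. The weight
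\[
\omega(y)=\bigl(e^{-|y-x|/\rho}-e^{-\delta/\rho}\bigr)_+
\]
has compact support in $\Omega$, and
\[
\norm\omega^2\le C\rho^n,\qquad\rho|D\omega|\le\omega+e^{-\delta/\rho}1_{B_\delta(x)},\qquad
\omega\ge e^{-1}-e^{-2}\ \text{ in }B_\rho(x).
\]
Since $\norm{u(\tau)}\le\norm g$, we have $\norm{w(\tau)}_{L^2(B_\delta(x))}\le M:=\norm g+|c|\,|B_\delta|^{1/2}$. By \eqref{energy}, the function $J(\tau)=\norm{\omega w(\tau)}^2$ satisfies
\[
J'\le C\rho^{-2}\bigl(J+M^2e^{-2\delta/\rho}\bigr),\qquad J(s)\le C\varepsilon^2\rho^n .
\]
Apply Lemma~\ref{lem:local} to $w$ in $Q_\rho(X)=(s,s+2\rho^2)\times B_\rho(x)$, and then Gronwall's inequality:
\[
|u(t,x)-c|^2\le C\rho^{-n}\sup_{[s,s+2\rho^2]}J\le C\varepsilon^2+CM^2\rho^{-n}e^{-2\delta/\rho}.
\]
The last term does not depend on $x$ and tends to zero as $t\downarrow s$. This proves \eqref{initial}.

\subsection{Conclusion}
All the assertions of Theorem~\ref{thm1} are now established. The property (PH) entered only through Lemma~\ref{lem:local}, and the same is true in the next section. Both theorems therefore hold whenever the solutions of $\cL u=0$ and $\cLt u=0$ are continuous and satisfy \eqref{local}.

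\section{Proof of Theorem~\ref{thm2}}\label{sec4}

\subsection{Proof of the Gaussian bounds}
We repeat the proof of \eqref{point} with a weight. The radii $\rho=\frac12\min(\sqrt T,\bar d_X)$ and $r=\frac12\min(\sqrt T,\bar d_Y)$ are admissible. For $k\ge0$, let $\omega(z)=e^{-k|z-x|}$. Then
\[
|D\omega|\le k\omega,\qquad\omega\ge e^{-k\rho}\ \text{ in }B_\rho(x),\qquad\omega\le e^{kr-k|x-y|}\ \text{ in }B_r(y).
\]
Apply \eqref{davies} to $v=S(\Kt_{Y,r})$ on the interval $(s-r^2,t+\rho^2)$, whose length is less than $2T$. By \eqref{key} and \eqref{Kfacts},
\[
|\Gamma(X,Y)|\le C\rho^{-n/2}e^{k\rho}\sup_{\tau<t+\rho^2}\norm{\omega v(\tau)}
\le C(\rho r)^{-n/2}e^{\nu k^2T+k(\rho+r)-k|x-y|}.
\]
Now $k(\rho+r)\le k\sqrt T\le1+k^2T$. The choice $k=|x-y|/(2(\nu+1)T)$ gives \eqref{gauss} with $\kappa=1/(4\nu+4)$. If $\Omega=\bR^n$, then $\bar d_X=\bar d_Y=R_c$, and \eqref{gauss2} follows from $\min(T,R_c^2)^{-1}\le T^{-1}e^{T/R_c^2}$.

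\subsection{Proof of the identity \eqref{semigroup}}
Take $r<\min(\sqrt{\sigma-s},\bar d_Y)$. On $[\sigma,\infty)\times\Omega$ we have $\Gamma(\cdot,Y)=\Gamma^r(\cdot,Y)$. So the columns of $\Gamma(\cdot,Y)$ solve $\cL u=0$ in $\rV((\sigma,\infty)\times\Omega)$, and \eqref{repg} with initial time $\sigma$ gives \eqref{semigroup}.

\subsection{Proof of the identity \eqref{mass}}
Fix $c\in\bR^N$, and let $u_R$ solve $\cL u_R=0$ with $u_R(s)=c1_{B_R(x)}$. The weight $\omega(z)=e^{-|z-x|}$ belongs to $H^1_0(\bR^n)$, so \eqref{davies} gives
\[
\norm{\omega(u_R(\tau)-c)}\le e^{\nu(\tau-s)/2}\,|c|\,\norm\omega_{L^2(\bR^n\setminus B_R(x))}.
\]
Hence, as $R\to\infty$, we have $u_R\to c$ in $L^2$ of a small cylinder around $X$. By Lemma~\ref{lem:local}, $u_R(X)\to c$. On the other hand, $u_R(X)\to\int_{\bR^n}\Gamma(t,x,s,y)c\,dy$ by \eqref{repg} and \eqref{gauss2}. This proves \eqref{mass} and completes the proof of Theorem~\ref{thm2}.

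\section{Appendix}

We justify Remark~\ref{rem:threshold}. Write $d=\bar d_Y$. The only printed values of $\tau$ not covered by \eqref{E5} are those with $(d/2)^{-n}<\tau\le d^{-n-1}$. For these, letting $r\uparrow d$ in \eqref{cheb} gives
\[
|\{|DG|>\tau\}|\le C\tau^{-2}d^{-n}\le Cd^{-\frac n{n+1}}\tau^{-\frac{n+2}{n+1}}.
\]
Some dependence on $d$ is unavoidable.

\begin{lemma}
Let $n=N=3$ and $\Omega=\bR^3$. In neither variable does \eqref{E5} hold for all $\tau>(\bar d_Y/2)^{-3}$ with a constant depending only on $\lambda,\Lambda,\mu_0,C_0$.
\end{lemma}
\begin{proof}
We use De Giorgi's example \cite{DeGiorgi}. Let
\[
A^{\alpha\beta}_{ij}=\delta_{ij}\delta_{\alpha\beta}+b_{i\alpha}b_{j\beta},\qquad
b_{i\alpha}=\delta_{i\alpha}+3x_ix_\alpha/|x|^2,\qquad\theta=\tfrac32(1-17^{-1/2})\in(1,\tfrac32).
\]
The unbounded function $u_0=x|x|^{-\theta}\in H^1_{loc}(\bR^3)$ is a stationary weak solution of $\cL u_0=0$.

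Let $A_\varepsilon$ be the mollification of $A$ at scale $\varepsilon$. It satisfies \eqref{ellip} with the same constants as $A$, and $A_\varepsilon(x)=A_1(x/\varepsilon)$ by homogeneity. Since $A_1$ is uniformly continuous, $\cL_1$ and its transpose have the property (PH) with some constants $\mu_0$, $C_0$, and $R_1<\infty$ \cite[Lemma 2.3]{CDK}. By scaling, $\cL_\varepsilon$ and its transpose have it with constants $\mu_0$, $C_0$, and $\varepsilon R_1$, and
\[
\Gamma_\varepsilon(t,x,s,y)=\varepsilon^{-3}\Gamma_1(t/\varepsilon^2,x/\varepsilon,s/\varepsilon^2,y/\varepsilon).
\]
The coefficients are symmetric and independent of time, so \eqref{key} gives $\Gamma_\varepsilon(t,x,s,y)=\Gamma_\varepsilon(-s,y,-t,x)^T$. It therefore suffices to treat $D_y$. Put
\[
m_\varepsilon(\tau)=\sup_X\,\tau^{5/4}\,|\{Y:|D_y\Gamma_\varepsilon(X,Y)|>\tau\}|,
\qquad\text{so that}\quad m_\varepsilon(\tau)=m_1(\varepsilon^4\tau).
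\]
Suppose that the estimate holds on the printed range. Applied to $\cL_\varepsilon$, it gives $m_1(\tau)\le C$ for $\tau>8\varepsilon R_1^{-3}$. Letting $\varepsilon\to0$, we find that $m_1\le C$ on $(0,\infty)$, and hence that $m_\varepsilon\le C$ on $(0,\infty)$ for every $\varepsilon$. Splitting at height $1$ shows that $D_y\Gamma_\varepsilon(X,\cdot)$ is bounded in $L^1(\bR^4)+L^2(\bR^4)$, uniformly in $X$ and $\varepsilon$.

Let $u=\chi(t)\eta(x)u_0(x)$, where $\chi$ and $\eta$ are smooth, compactly supported, and equal to $1$ near the origin. Then $f=\cL u$ is the sum of $\chi'\eta u_0$ and a smooth function. It has compact support, and $\sup_t\norm{f(t)}_{L^4}<\infty$. Taking the gradient of the Newtonian potential of $f(t)$, we can write $f=D_\alpha F_\alpha$ with $F_\alpha\in L^2(\bR^4)\cap L^\infty(\bR^4)$. Use this $f$ in \eqref{prerep} for $\cL_\varepsilon$, integrate by parts on the right, and let $\rho\to0$. By \eqref{rate},
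\[
S_\varepsilon f(X)=-\int D_{y_\alpha}\Gamma_\varepsilon(X,Y)F_\alpha(Y)\,dY\qquad\text{for a.e. }X.
\]
So the functions $S_\varepsilon f$ are bounded uniformly in $\varepsilon$. The difference $w=S_\varepsilon f-u$ solves $\cL_\varepsilon w=\operatorname{div}((A_\varepsilon-A)Du)$ and vanishes at early times. By (L1) and dominated convergence,
\[
\sup_t\norm{w(t)}\le C\norm{(A_\varepsilon-A)Du}_{L^2(\bR^4)}\to0\qquad\text{as }\varepsilon\to0.
\]
Thus $u$ is bounded, which is a contradiction.
\end{proof}

\end{document}
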